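# Twisted Alexander modules without transversality at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maxim and Wong proved that the twisted Alexander modules of a hypersurface complement are torsion below the middle degree if the hyperplane at infinity is transversal to the hypersurface. This hypothesis usually excludes a divisor of hyperplanes. We prove that their conclusion holds for all hyperplanes outside a set of codimension two, simultaneously for all positive weights, fields and representations, if and only if the Hessian of the hypersurface does not have generic corank one. More generally, we find the optimal codimension bound in every degree, give an algebraic criterion for an individual hyperplane, and extend the results to other ambient projective varieties.

## 1. Introduction

### Setting

Let $V\subset\mathbb P^N$, $N=n+1\ge2$, be a complex hypersurface with arbitrary singularities and irreducible components $\{F_j=0\}$. An *equation* of $V$ is a polynomial $F=\prod F_j^{n_j}$ with all $n_j\ge1$. Put $d=\deg F$. For a hyperplane $H=\{l=0\}$ set
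$$U_H=\mathbb P^N\setminus(V\cup H),\qquad f=F/l^d:U_H\to\mathbb C^*,\qquad \varepsilon_F=f_*:\pi_1(U_H)\to\mathbb Z .$$
The $\varepsilon_F$ are the homomorphisms that are positive on the meridians of $V\setminus H$, as in [MW, §4.1].

For a field $\Bbbk$ and a representation $\rho:\pi_1(U_H)\to GL_\ell(\Bbbk)$, $\ell\ge1$, the *twisted Alexander modules* are
$$A_i(H,F,\rho)=H_i\big(U_H;\Bbbk[t^{\pm1}]^\ell\big),$$
where a loop $\gamma$ acts by $t^{\varepsilon_F(\gamma)}\rho(\gamma)$. The *classical* modules are those of the trivial rank one representation over $\mathbb Q$. Since $U_H$ is smooth and affine, $A_i=0$ for $i>N$, the module $A_N$ is free, and
$$\sum_i(-1)^i\operatorname{rank}A_i=\ell\,\chi(U_H).\tag{1}$$

Call $H$ **good** if $A_i(H,F,\rho)$ is torsion for all $i\le n$ and all $F,\Bbbk,\rho$. In that case $A_{n+1}$ is free of rank $(-1)^{n+1}\ell\chi(U_H)$. For $0\le k\le N$ define a subset of the dual projective space by
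$$B_k=\{H:\ A_{N-k}(H,F,\rho)\text{ is not torsion for some }F,\Bbbk,\rho\}.$$
Thus $H$ is good exactly when $H\notin B_1\cup\dots\cup B_N$.

### Previous results

Fix a Whitney stratification of $V$. Let $\sigma(H)$ be the dimension of the set of points of $H$ at which $H$ is not transversal to it. Throughout, $\dim\emptyset=-1$.

* Maxim and Wong [MW, Theorem 1.1] proved that transversal hyperplanes are good, working over subfields of $\mathbb C$. This extends the untwisted results of Maxim [M1] and Dimca–Libgober [DL]. The analogues for Novikov homology [FM] and $L^2$-Betti numbers [M2] also assume transversality.
* Generic slicing and [MW] give torsion for $i<N-\sigma(H)-1$, and hence $\operatorname{codim}B_k\ge k$. This allows a divisor of bad hyperplanes.
* It is remarked in [MW] that transversality can be replaced by torsion of the local modules along $V\cap H$. That condition can also fail on a divisor, for example for the general lines through a tacnode of a plane quartic.
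* Elduque [E] proved the torsion property for essential affine hyperplane arrangements.
* Dimca and Némethi [DN] treat "h-good" polynomials $f$. These include polynomials with isolated singularities, also at infinity, and polynomials in two variables with connected general fibre. Vanishing ranges for non-isolated singularities at infinity are surveyed and refined by Maxim and Messina [MM].
* The closest geometric precursor is the work of Siersma and Tibăr [ST] on "admissible" non-transversal hyperplanes. They show that a general hyperplane through a singular point which is not a vertex of $V$ has a polar locus of the expected dimension.

### New results

Let $\Gamma_F\subset\mathbb P^N\times\check{\mathbb P}^N$ be the closure of the graph of the polar map $x\mapsto[\nabla F(x)]$ on $\mathbb P^N\setminus V$. Let $Y\subset\check{\mathbb P}^N$ be its image, and put
$$c=\operatorname{codim}Y.$$
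The variety $Y$ does not depend on the equation $F$ (Lemma 2.1). If $d\ge2$, then $c$ is the generic corank of the Hessian matrix of $F$.

**Theorem 1.**

(a) If $c\ne1$, every hyperplane outside a closed algebraic subset of codimension at least two is good.

(b) If $c=1$, then for general $H$ in the hypersurface $Y$, the module $A_n(H,F,\rho)$ is non-torsion for every $F,\Bbbk,\rho$.

Part (a) applies whenever the Hessian determinant is not identically zero. By Gordan–Noether [GN], this includes every curve in $\mathbb P^2$ and every surface in $\mathbb P^3$ that is not a cone. Part (b) applies to the cubic $x_0x_3^2+x_1x_3x_4+x_2x_4^2$, which is not a cone.

**Theorem 2.** The sets $B_k$ are constructible and contained in $Y$.

(a) If $k\ne c$, then $\operatorname{codim}B_k\ge k+1$.

(b) The set $B_c$ is dense in $Y$. More precisely, for general $H\in Y$ and every $F$, the classical module $A_i$ is non-torsion exactly when $i=N-c$.

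(c) For every $1\le k\le N-1$ there is a quartic in $\mathbb P^N$ with $c=0$ and $\operatorname{codim}B_k=k+1$.

Part (a) rests on a criterion for individual hyperplanes. Let $\Gamma_{F,H}\subset\mathbb P^N$ be the fibre of $\Gamma_F$ over $H$, and put $\delta_F(H)=\dim\Gamma_{F,H}$.

**Theorem 3.** For all $H,F,\Bbbk,\rho$, the module $A_i(H,F,\rho)$ is torsion for $i<N-\delta_F(H)$. Moreover $\delta_F(H)\le\sigma(H)+1$.

The Maxim–Wong theorem is the case $\sigma(H)=-1$. By Theorem 2(b), the range in Theorem 3 is sharp for every $V$ at a general point of $Y$.

**Theorem 4.** Let $X\subset\mathbb P^M$ be an irreducible projective variety of dimension $N\ge1$, not contained in a hyperplane. Let $V\subset X$ be a hypersurface section with $X\setminus V$ smooth. With the definitions of §2, Theorems 1, 2(a), 2(b) and 3 hold for $(X,V)$. If the dual variety of $X$ is a hypersurface, then $c=0$ for every $V$.

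Section 7 gives classes of hypersurfaces for which every hyperplane is good, and a vanishing theorem for $L^2$-Betti numbers. Our results concern torsion and rank. We do not claim that the statements of [MW] about roots of Alexander polynomials extend to these hyperplanes.

The argument of §3 combines Malgrange's condition (see [Pa]) with the standard decomposition into vanishing cycles (see [DN, MM]). The relation between the polar map and the topology of $U_H$ for generic $H$ is due to Dimca and Papadima [DP]. The relation between gradient maps and Fourier transforms, used in §5, appears in [EKP].

## 2. The general setting and quoted results

We work in the setting of Theorem 4. Put $E=\mathbb C^{M+1}$ and $\mathbb P=\mathbb P^M$. An *equation* of $V$ is a homogeneous polynomial $F$ of degree $d\ge1$ with $X\cap\{F=0\}=V\neq X$. Put $U_H=X\setminus(V\cup H)$, and define $f$, $A_i$ and $B_k\subset\check{\mathbb P}$ as before. Define $\sigma(H)$ using a Whitney stratification of $X$ with open stratum $X\setminus V$. We write $D$ for differentials.

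Let $\Omega\subset E\setminus\{0\}$ be the cone over $X\setminus V$. It is a connected manifold of dimension $N+1$, closed in $\{F\ne0\}$. By Euler's identity, $DF|_{T_x\Omega}\ne0$ for all $x\in\Omega$. The *relative conormal space* is
$$W_F=\overline{\{(x,\xi)\in\Omega\times E^*:\ \xi|_{T_x\Omega}\in\mathbb C\cdot DF|_{T_x\Omega}\}}\subset E\times E^*.$$
It is the closure of a vector bundle of rank $M-N+1$ over $\Omega$, so it is irreducible of dimension $M+2$. It is stable under scaling of each factor. It therefore defines an irreducible variety
$$\Gamma_F\subset X\times\check{\mathbb P},\qquad \dim\Gamma_F=M.$$
For $X=\mathbb P^N$ this is the graph closure of §1. Define $Y$, $c$ and $\delta_F$ from $\Gamma_F$ as before. Let $\widehat Y\subset E^*$ be the cone over $Y$, and let $j:\Omega\to E$ be the inclusion.

We use the following published results.

**(V) Generic triviality** [Ve, Cor. 5.1]. A morphism of complex algebraic varieties with irreducible target is a locally trivial topological fibration over a dense Zariski open subset of the target.

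**(P) Perverse estimates** [Sch, §1.3 and Ch. 6], [MS, §§2, 4]. These hold for algebraically weakly constructible complexes of abelian groups, so the stalks need not be finitely generated.

* Direct image by a locally closed embedding preserves ${}^pD^{\ge0}$.
* For a regular function $h$, the complex $(R\Gamma_{\{\operatorname{Re}h\ge0\}}\mathcal K)|_{h=0}$ is the shifted vanishing cycle complex of $\mathcal K$. It is weakly constructible, and it lies in ${}^pD^{\ge0}$ if $\mathcal K$ does.
* An object of ${}^pD^{\ge0}$ with support of dimension at most $s$ has no cohomology sheaves, and hence no hypercohomology, in degrees below $-s$.

**(S) Microsupport of an extension by zero** [BMM, Thm. 3.4.2]. For a nonzero complex local system $L$ of finite rank on $\Omega$,
$$SS(j_!L)=\overline{T^*_\Omega E}\ \cup\ \big(W_F\cap\{F(x)=0\}\big).$$
In particular $SS(j_!L)\subset W_F$, with equality over $\{F=0\}$.

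**(F) Fourier–Sato transform** [KS, §3.7, Thm. 5.5.5, §10.3], [Br]. Let $K$ be a perverse sheaf on $E$ whose cohomology sheaves are locally constant on $\mathbb C^*$-orbits. Its transform $K^\wedge$ on $E^*$ has stalks
$$K^\wedge_\xi=R\Gamma_c(\{\operatorname{Re}\xi\le0\};K).$$
The complex $K^\wedge[M+1]$ is perverse, and $SS(K^\wedge)$ corresponds to $SS(K)$ under $(x,\xi)\mapsto(\xi,-x)$. Hence the support of $K^\wedge$ is the projection of $SS(K)$ to $E^*$.

**Lemma 2.1.** For $L$ as in (S), the projection of $SS(j_!L)$ to $E^*$ is $\widehat Y$. In particular, $Y$ does not depend on $F$.

*Proof.* The set $W_F$ is closed and stable under scaling of $x$. So $(x,\xi)\in W_F$ implies $(0,\xi)\in W_F$. The projection of $W_F$ to $E^*$ therefore equals its fibre over $x=0$. It is thus closed, and equals $\widehat Y$. By (S),
$$\{0\}\times\widehat Y\subset SS(j_!L)\subset W_F.$$
This gives the first claim. Taking $L$ constant gives the second. ∎

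## 3. Asymptotic critical points

Fix $F$ and $H$. Choose coordinates $(x_0,x)$ on $E$ with $l=x_0$. Then
$$U=U_H=\{x\in\mathbb C^M:(1,x)\in\Omega\},\qquad f(x)=F(1,x).$$
Let $\|Df(x)\|$ be the Euclidean norm of $Df$ on $T_xU$.

For $a\in\mathbb C^*$, let $Z_a\subset\mathbb P$ be the set of limits of sequences $x_\nu\in U$ such that
$$f(x_\nu)\to a,\qquad (1+\|x_\nu\|)\,\|Df(x_\nu)\|\to0.\tag{2}$$
This set is closed. Let $s=s_F(H)$ be the largest dimension of a closed algebraic subvariety of $\mathbb P$ contained in some $Z_a$.

If $f$ is constant, then $s=N$ and the assertions below are empty. So assume $f$ is not constant. By (V), $f$ is a locally trivial fibration over $\mathbb C^*\setminus\Sigma$ for a finite set $\Sigma\subset\mathbb C^*$. Let $\Theta$ be the preimage under $f$ of a small circle around $0$. It is a mapping torus of the general fibre.

**Proposition 3.1.** For every local system $L$ of abelian groups on $U$,
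$$H^i(U,\Theta;L)=0=H_i(U,\Theta;L)\qquad\text{for } i<N-s.$$

*Proof.* We have $\operatorname{Hom}(H_i(U,\Theta;L),\mathbb Q/\mathbb Z)=H^i(U,\Theta;\operatorname{Hom}(L,\mathbb Q/\mathbb Z))$. So it suffices to treat cohomology.

**Step 1: reduction to vanishing cycles.** Choose small disjoint discs $\Delta_a$ around the points $a\in\Sigma$. Join them to the small circle around $0$ by disjoint arcs. The union of the circle, arcs and discs is a deformation retract of $\mathbb C^*$. Lifting the retraction over $\mathbb C^*\setminus\Sigma$ and applying excision gives
$$H^i(U,\Theta;L)=\bigoplus_{a\in\Sigma}H^i\big(f^{-1}(\Delta_a),f^{-1}(b_a);L\big),\tag{3}$$
where $b_a\in\Delta_a\setminus\{a\}$.

Let $g:U\to\mathbb P\times\mathbb C^*$ be the embedding $x\mapsto(x,f(x))$, and let $\tau$ be the projection to $\mathbb C^*$. Put
$$\Phi_a=\big(R\Gamma_{\{\operatorname{Re}(\tau-a)\ge0\}}Rg_*L[N]\big)\big|_{\mathbb P\times\{a\}}.$$
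By (P), $\Phi_a\in{}^pD^{\ge0}(\mathbb P)$. Since $\tau$ is proper, base change identifies the summand of (3) at $a$ with $\mathbb H^{i-N}(\mathbb P;\Phi_a)$.

The support of $\Phi_a$ is algebraic. By (P), it therefore suffices to prove that it is contained in $Z_a$.

**Step 2: the support.** Let $p\notin Z_a$. For a Fubini–Study ball $O$ centred at $p$ and a disc $\Delta\subset\mathbb C^*$ centred at $a$, put
$$U(O,\Delta)=U\cap O\cap f^{-1}(\Delta),\qquad U^-(O,\Delta)=U(O,\Delta)\cap\{\operatorname{Re}(f-a)<0\}.$$
By definition,
$$\mathcal H^{i-N}(\Phi_a)_p=\varinjlim_{O,\Delta}H^i\big(U(O,\Delta),U^-(O,\Delta);L\big).\tag{4}$$

Since $p\notin Z_a$, for all sufficiently small $O,\Delta$ there is $C>0$ such that
$$(1+\|x\|)\,\|Df(x)\|\ge 1/C\quad\text{on }U(O,\Delta).$$
Divide the Hermitian gradient of $f$ by its squared norm. This gives a smooth vector field $v$ on $U(O,\Delta)$ with
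$$Df(v)=1,\qquad\|v(x)\|\le C(1+\|x\|).$$

Let $O$ have radius $3r$, and let $O'$ be the concentric ball of radius $r$. Let $\Delta'\Subset\Delta$ be a concentric disc of radius $\eta$, where $3C\eta<r$. Put $b=a-\eta/2$. For $x\in U(O',\Delta')$, solve
$$\gamma'(u)=(b-f(x))\,v(\gamma(u)),\qquad\gamma(0)=x.$$
As long as the solution exists and $u\le1$, it has three properties.

* We have $f(\gamma(u))=(1-u)f(x)+ub\in\Delta'$.
* By Gronwall's inequality, $1+\|\gamma(u)\|\le e^{2C\eta}(1+\|x\|)$.
* A tangent vector $w$ at $y\in\mathbb C^M$ has Fubini–Study length at most $\|w\|/\sqrt{1+\|y\|^2}$. So $\gamma$ has Fubini–Study speed at most $2\sqrt2\,C\eta<r$, and stays within distance $2r$ of $p$.

Since $U$ is closed in $\{F(1,x)\neq0\}$, the solution stays in a compact subset of $U(O,\Delta)$. It therefore exists on $[0,1]$, and it depends continuously on $x$.

By convexity, this homotopy preserves the condition $\operatorname{Re}(f-a)<0$. At time $1$ its image lies in $f^{-1}(b)$. Hence the inclusion of pairs
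$$\big(U(O',\Delta'),U^-(O',\Delta')\big)\hookrightarrow\big(U(O,\Delta),U^-(O,\Delta)\big)$$
is homotopic, through maps of pairs, to a map into $U^-(O,\Delta)$. It induces zero on cohomology with any local coefficients. So the limit (4) vanishes. ∎

**Corollary 3.2.** The module $A_i(H,F,\rho)$ is torsion for $i<N-s_F(H)$.

*Proof.* In this range $A_i$ is a quotient of $H_i(\Theta;\Bbbk[t^{\pm1}]^\ell)$, by Proposition 3.1. The infinite cyclic cover of $\Theta$ induced by $f$ is $f^{-1}(b)\times\mathbb R$, for $b$ on the small circle. So this module equals $H_i(f^{-1}(b);\Bbbk^\ell_\rho)$, which is finite dimensional over $\Bbbk$. ∎

## 4. Proof of Theorem 3

The first assertion follows from Corollary 3.2 and the next lemma.

**Lemma 4.1.** For every $a\in\mathbb C^*$ we have $Z_a\subset\Gamma_{F,H}$. Hence $s_F(H)\le\delta_F(H)$.

*Proof.* Let $x_\nu\to p$ satisfy (2). Extend $Df(x_\nu)$ from $T_{x_\nu}U$ to a linear form $\eta_\nu$ on $\mathbb C^M$ of the same norm. Define $\xi_\nu\in E^*$ by
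$$\xi_\nu(x_0,x)=\big(d\cdot f(x_\nu)-\eta_\nu(x_\nu)\big)x_0+\eta_\nu(x).\tag{5}$$
The tangent space of $\Omega$ at $(1,x_\nu)$ is $(0\times T_{x_\nu}U)\oplus\mathbb C(1,x_\nu)$. The forms $\xi_\nu$ and $DF$ agree on the first summand by construction, and on the second by Euler's identity. So $((1,x_\nu),\xi_\nu)\in W_F$.

By (2), $\eta_\nu\to0$ and $\eta_\nu(x_\nu)\to0$. Thus $\xi_\nu$ tends to $d\cdot a\cdot x_0$, a nonzero form defining $H$. Since $\Gamma_F$ is closed, $(p,H)\in\Gamma_F$. ∎

For the second assertion, let $p\in\Gamma_{F,H}\cap H$. Lift $p$ to $z\in E\setminus\{0\}$. Then $(z,l)\in W_F$ and $l(z)=0$. We show that $H$ is not transversal at $p$.

Suppose $p\notin V$. Then $l=\mu\,DF$ on $T_z\Omega$ for some $\mu\in\mathbb C$. Evaluating on $z$ gives $\mu=0$. So $H$ is tangent to $X$ at $p$.

Suppose $p\in V$. Then $(z,l)\in SS(j_!\mathbb C_\Omega)$ by (S). On $E\setminus\{0\}$ this sheaf is constructible for the Whitney stratification by the cones over the strata of $X$. Its microsupport there is contained in the union of their conormal bundles. So $H$ contains the tangent space of the stratum through $p$.

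Hence $\dim(\Gamma_{F,H}\cap H)\le\sigma(H)$. Since $\Gamma_{F,H}$ is projective, $\delta_F(H)\le\sigma(H)+1$. ∎

## 5. The exceptional sets

### 5.1. Uniformity in $F$, $\Bbbk$ and $\rho$

Apply (V) and Noetherian induction to the family
$$\{(x,H):x\in X\setminus V,\ x\notin H\}\longrightarrow\check{\mathbb P},$$
whose fibres are the $U_H$. We obtain a finite partition of $\check{\mathbb P}$ into smooth irreducible locally closed *pieces*, over each of which the family is topologically locally trivial. We may assume that $Y$ is a union of pieces. Let $Y^\circ$ be the piece that is dense in $Y$. None of this depends on $F$.

On a small contractible open subset of a piece, choose a trivialization and a continuous family of linear forms $l_H$ defining the hyperplanes. The maps $F/l_H^d$ then become homotopic maps from one space to $\mathbb C^*$. So the trivialization preserves $\varepsilon_F$ for every $F$. It also identifies the representations of the fundamental groups.

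Two conclusions follow.

* For each $F$, the ranks of the classical modules are constant on each piece.
* For each $F$, the set
$$B_k(F)=\{H:A_{N-k}(H,F,\rho)\text{ is not torsion for some }\Bbbk,\rho\}$$
is a union of pieces.

Thus $B_k=\bigcup_FB_k(F)$ is a finite union of pieces, each contained in some $B_k(F)$. In particular $B_k$ is constructible.

### 5.2. Proof of Theorem 2(a)

By §5.1 it suffices to bound $B_k(F)$ for each fixed $F$. By Theorem 3, $B_k(F)$ is contained in the closed set
$$J_k=\{H:\delta_F(H)\ge k\}\subset Y.$$

If $k<c$, then $\operatorname{codim}J_k\ge c\ge k+1$.

Let $k>c$. The surjection $q:\Gamma_F\to Y$ has general fibre of dimension $c$. So $q^{-1}(J_k)$ is a proper closed subset of the irreducible $M$-dimensional variety $\Gamma_F$. If $J_k$ is not empty, this gives
$$\dim J_k+k\le\dim q^{-1}(J_k)\le M-1.$$
Hence $\operatorname{codim}J_k\ge k+1$. ∎

### 5.3. Proof of Theorem 2(b)

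Fix $F$ and a transcendental number $\lambda\in\mathbb C$. Let $L$ be the pullback under $F:\Omega\to\mathbb C^*$ of the rank one local system with monodromy $\lambda$.

For $\xi\in E^*\setminus\{0\}$ and $H=\{\xi=0\}$, identify $U_H$ with $\Omega\cap\{\xi=1\}$. The substitution $t\mapsto\lambda$ embeds $\mathbb Q(t)$ in $\mathbb C$. So $\dim H_i(U_H;L)$ is the rank of the classical module $A_i$.

The embedding $j$ is affine, so $K=j_!L[N+1]$ is perverse. Its cohomology sheaves are locally constant on $\mathbb C^*$-orbits. By (F) and Lemma 2.1, $K^\wedge[M+1]$ is a perverse sheaf with support exactly $\widehat Y$. This support is irreducible of dimension $M+1-c$. Consequently, for $\xi$ in a dense open subset of $\widehat Y$,
$$H^m(K^\wedge_\xi)\ne0\iff m=c.\tag{6}$$

We now compute these stalks. The map $\Omega\to X\setminus V$ is a $\mathbb C^*$-bundle, and $L$ has monodromy $\lambda^d\ne1$ on its fibres. Hence $R\Gamma_c(E;K)=0$. By (F),
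$$K^\wedge_\xi\cong R\Gamma_c(\{\operatorname{Re}\xi>0\};K)[1].$$

For $\xi\ne0$, scalar multiplication is a homeomorphism
$$U_H\times\{u\in\mathbb C:\operatorname{Re}u>0\}\longrightarrow\Omega\cap\{\operatorname{Re}\xi>0\}.$$
The half-plane is contractible, so $L$ is pulled back from the first factor. Integration along the half-plane contributes a shift $[-2]$. Therefore $K^\wedge_\xi\cong R\Gamma_c(U_H;L)[N]$. By Poincaré duality,
$$H^m(K^\wedge_\xi)\cong H_c^{N+m}(U_H;L)\cong H_{N-m}(U_H;L).$$

Together with (6), this proves the assertion at some point of $Y^\circ$. By §5.1 it holds on all of $Y^\circ$. ∎

### 5.4. Proof of Theorem 1

Suppose $c\ne1$, and let $k\ge1$. If $k\ne c$, then $\operatorname{codim}B_k\ge2$ by Theorem 2(a). If $k=c$, then $\operatorname{codim}B_k=c\ge2$. So the closure of $B_1\cup\dots\cup B_N$ has codimension at least two. This proves (a).

Suppose $c=1$, and let $H\in Y^\circ$. Theorem 2(b) and (1) give $(-1)^{N-1}\chi(U_H)>0$. For $k\ge2$, the set $B_k$ is a union of pieces of codimension at least $3$, so $H\notin B_k$. For arbitrary $F,\Bbbk,\rho$, formula (1) now reads
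$$\operatorname{rank}A_{N-1}-\operatorname{rank}A_N=(-1)^{N-1}\ell\,\chi(U_H)>0.$$
This proves (b). ∎

### 5.5. Proof of Theorem 4

Only the last assertion remains. Suppose the dual variety of $X$ is a hypersurface. Then for a general pair $(p,H_0)$ in the conormal variety, a local equation of $H_0\cap X$ in $X$ has a nondegenerate critical point at $p$ [Ka]. We may take $p\notin V$. Write $H_0=\{l_0=0\}$.

Near $p$, choose a holomorphic section $z$ of $\Omega\to X\setminus V$ with $F\circ z=1$. The function $l_0\circ z$ has a nondegenerate critical point at $p$. By the implicit function theorem, $l\circ z$ has a critical point $p_l$ near $p$ for every $l$ near $l_0$.

At $z(p_l)$, the form $l$ then vanishes on $T\Omega\cap\ker DF$. So $(z(p_l),l)\in W_F$. Hence $\widehat Y$ contains a neighbourhood of $l_0$, and $c=0$. ∎

## 6. Sharpness: proof of Theorem 2(c)

Let $1\le k\le N-1$ and $m=N-k$. Use coordinates $x_1,\dots,x_{k+1},y_1,\dots,y_m$ on $\mathbb P^N$, and put
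$$Q=x_1x_2+x_3^2+\dots+x_{k+1}^2,\qquad R=y_1^4+\dots+y_m^4,\qquad F=Q^2-R.$$
The gradient map $(2Q\nabla Q,-\nabla R)$ is dominant, so $c=0$.

Let $H=\{l(y)=0\}$, where $l$ is a general linear form in $y$. These hyperplanes form a family of dimension $m-1$, that is, of codimension $k+1$. By Theorem 2(a), it suffices to show that they lie in $B_k$.

Put $\Lambda=\{y:l(y)=1\}\cong\mathbb C^{m-1}$ and $r=R|_\Lambda$. Consider
$$f'(w,y)=w^2-r(y),\qquad U'=\{f'\ne0\}\subset\mathbb C\times\Lambda\cong\mathbb C^m.$$
The map $U_H\to U'$, $(x,y)\mapsto(Q(x),y)$, has the section $(w,y)\mapsto((w,1,0,\dots,0),y)$. Both maps are compatible with $f$ and $f'$. So the classical module $A_m(U')$ is a direct summand of the classical module $A_m(U_H)$.

If $m\ge2$, the leading form of $r$ has an isolated critical point, because $l$ is general. If $m=1$, then $r$ is a nonzero constant. In both cases $\|Df'\|\to\infty$ at infinity. So the sets $Z_a$ of $f'$ lie in its critical set, which is finite. By Corollary 3.2, $A_i(U')$ is torsion for $i<m$.

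The hypersurface $\{f'=0\}$ is a double cover of $\Lambda$ branched along $\{r=0\}$. Hence
$$\chi(U')=1-\big(2-\chi(\{r=0\})\big)=\chi(\{r=0\})-1.$$
For $m=1$ the set $\{r=0\}$ is empty. For $m\ge2$ it is the affine part of a smooth quartic transversal to infinity, so it is a bouquet of $3^{m-1}$ spheres of dimension $m-2$. In both cases $\chi(U')=(-1)^m3^{m-1}$.

By (1), $A_m(U')$ has rank $3^{m-1}$. So $A_{N-k}(U_H)$ is not torsion, and $H\in B_k$. ∎

For $k=1$ and $N\ge3$ this quartic is irreducible and has only two singular points. So codimension two in Theorem 1(a) cannot be improved even for irreducible hypersurfaces with isolated singularities.

## 7. Two further consequences

**Corollary 7.1.** Let $X=\mathbb P^N$ and $d=\deg F$. Suppose that each point $p\in V\cap H$ satisfies one of the following conditions.

1. The hypersurface $\{F=0\}$ has finite Milnor number $\mu\le d-2$ at $p$. The smooth case $\mu=0$ is allowed.
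2. The germ $(V,p)$ is analytically a union of hyperplanes, and $V$ is not a cone with vertex $p$.

Then $A_i(H,F,\rho)$ is torsion for all $i\le n$ and all $\Bbbk,\rho$.

Arbitrary tangencies between $H$ and $V$ are allowed. For example, if $V$ has normal crossings and is not a cone, then every hyperplane is good. Condition 2 also covers the essential arrangements of [E]. The bound in condition 1 is sharp: the example of §6 with $N=2$ has $\mu=3=d-1$.

*Proof.* Let $G$ be the dehomogenization of $F$ in an affine chart around $p$. We first show that, near $p$,
$$|G|^\theta\le C\|DG\|\qquad\text{for some }\theta<1-1/d.\tag{7}$$
For $\theta<1$, such an inequality is unaffected by coordinate changes and by multiplying $G$ by a unit.

In case 1, if $\mu=0$ take $\theta=0$. Otherwise use coordinates $y$ centred at $p$. The Jacobian ideal contains the $\mu$-th power of the maximal ideal, so $\|y\|^\mu\le C\|DG\|$. The Bochnak–Łojasiewicz inequality says $|G|\le C\|y\|\,\|DG\|$. Together these give (7) with $\theta=\mu/(\mu+1)$.

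In case 2 we may take $G$ to be a product of $e$ linear forms, with repetitions allowed. Here $e=\operatorname{mult}_pF<d$, because $p$ is not a vertex. We prove the inequality with $\theta=1-1/e$ by induction on $e$.

After passing to a quotient, we may assume that the forms have no common zero except the origin. At a point of the unit sphere where $G\ne0$, Euler's identity gives $DG\ne0$. At any other point of the sphere, $G$ is a unit times a product of fewer than $e$ forms, and the induction hypothesis gives the inequality with a smaller exponent. So the inequality holds on the sphere by compactness. It then holds everywhere, since both sides are homogeneous of degree $e-1$.

Now suppose $p\in Z_a\cap H$, with a sequence $x_\nu$ as in (2). Rescale $(1,x_\nu)$ to a point $u_\nu=(1,x_\nu)/\lambda_\nu$ of an affine chart around $p$. Then $|\lambda_\nu|\to\infty$ and $F(u_\nu)\sim a\lambda_\nu^{-d}$. In particular $p\in V$.

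Since $X=\mathbb P^N$, the form (5) is $DF(1,x_\nu)$, and it is bounded. So $\|DF(u_\nu)\|=O(|\lambda_\nu|^{1-d})$. Inequality (7) now forces $d\theta\ge d-1$, a contradiction.

Thus every $Z_a$ is disjoint from $H$, and so contains no projective variety of positive dimension. Hence $s_F(H)\le0$, and Corollary 3.2 applies. ∎

**Corollary 7.2.** The $L^2$-Betti numbers of the universal cover of $U_H$ vanish in degrees $i<N-\delta_F(H)$. If $c\ne1$, they are concentrated in degree $N$ for all $H$ outside a closed algebraic subset of codimension at least two.

*Proof.* Let $\mathcal N$ be the group von Neumann algebra of $\pi_1(U_H)$. Each component of $\Theta$ is, up to homotopy, a mapping torus of a connected finite complex. Its canonical map to $\mathbb Z$ is proportional to $\varepsilon_F$, so it factors through the image of the component's fundamental group in $\pi_1(U_H)$.

By Lück's theorem on mapping tori and the induction formula [Lü, Thms. 1.39 and 6.54], $H_i(\Theta;\mathcal N)$ has von Neumann dimension zero. By Proposition 3.1 and Lemma 4.1, it surjects onto $H_i(U_H;\mathcal N)$ for $i<N-\delta_F(H)$. Finally, if $c\ne1$, then $\operatorname{codim}J_1\ge2$ by §5.2. ∎
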